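\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Rem}{\mathcal R}
\newcommand{\wC}{\widehat C}
\newcommand{\tC}{\widetilde C}

\begin{document}

\title{A linear bound for the number of remarkable values\\ of a planar polynomial vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar polynomial differential systems with a rational first integral. Poincar\'e called a value of a minimal first integral remarkable when its level curve is reducible. His bound for the number of such values, and the later ones, are quadratic in the degree $d$ of the system. We prove that there are at most $\frac92d+11$ of them. This order of growth is optimal. No hypothesis is made on the singular points, and the bound does not involve the degree of the first integral, which can be arbitrarily large for fixed $d$. We also obtain estimates for the number and the degrees of the components of the reducible level curves.
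\end{abstract}

\section{Introduction}

This article deals with differential systems
\begin{equation}\label{sys}
\frac{dx}{dt}=p(x,y),\qquad \frac{dy}{dt}=q(x,y),
\end{equation}
where $p,q\in\C[x,y]$ are relatively prime. Real systems are included by complexification. A system \eqref{sys} extends to a foliation $\F$ of $\PP_2(\C)$. We denote by $d$ the degree of $\F$. It equals $\max(\deg p,\deg q)$ if the line at infinity is invariant, and it is smaller by one otherwise.

Suppose that \eqref{sys} has a rational first integral. Then it has a \emph{minimal} one, $\varphi=f/g$. Here $f,g$ are relatively prime homogeneous polynomials of the same degree $k$, and the generic curve of the pencil which they span is reduced and irreducible. The function $\varphi$ is unique up to a M\"obius transformation (cf.\ \cite{Jou}).

\begin{definition}
A value $t\in\PP_1(\C)$ is called remarkable if the projective level curve $\varphi=t$ is reducible or not reduced. The irreducible components of such a level curve are called remarkable curves.
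\end{definition}

\begin{notation}
We denote by $\Rem$ the finite set of remarkable values. For $t\in\Rem$ we write the level curve as
\[
m_1C_1+\dots+m_{\nu_t}C_{\nu_t},
\]
with the $C_i$ distinct and irreducible, and we put $\delta_i=\deg C_i$ and $\mu_t=\max_i m_i$.
\end{notation}

These notions come from Poincar\'e's study \cite{Poi} of the integration method of Darboux \cite{Dar}. Remarkable curves govern the integrating factors of the system and play a leading role in its phase portrait \cite{CGGL,FL}. When the singular points are simple, Poincar\'e bounded $\#\Rem$ by the number of saddles plus two, which is quadratic in $d$. For arbitrary singular points, Ch\`eze \cite{Che} derived from Jouanolou's theorem a bound of order $d^2/2$ for $\sum(\nu_t-1)$ and for $\#\Rem$. To our knowledge this is the best earlier bound in terms of $d$.

For invariant lines much more is true.

\begin{proposition}[\cite{AGL}]\label{pr:lines}
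A system \eqref{sys} with $\max(\deg p,\deg q)=n$ and with finitely many invariant lines has at most $3n-1$ invariant affine lines.
\end{proposition}

Schlomiuk and Vulpe \cite{SV} classified the quadratic systems which attain this bound or miss it by one, multiplicities being counted. They did so as part of the general question of how algebraic solutions constrain a system. One naturally asks whether a linear bound persists when lines are replaced by remarkable curves of any degree.

Another line of work bounds $\#\Rem$ in terms of $k$. Ruppert \cite{Rup} proved $\#\Rem\le k^2-1$, and the same bound holds for $\sum(\nu_t-1)$ \cite{Lor,Vis,BC}. Bounds which are linear in $k$ are given by Stein \cite{Ste} for polynomials and by Cogolludo and Libgober \cite{CL} for pencils. However, no estimate in terms of $k$ yields an estimate in terms of $d$, because $k$ is not bounded by any function of $d$. This is the central difficulty of Poincar\'e's problem, and it persists even when the analytic types of the singular points are fixed \cite{LN}.

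We address two problems.

\smallskip
I) Find the true order of growth, as a function of $d$ alone, of the largest possible number of remarkable values.

\smallskip
II) Estimate the number and the degrees of the remarkable curves without using $k$.

\smallskip
Problem I is solved by Theorem \ref{th:main}, our main result. It states that
\[
\#\Rem\le \tfrac92\,d+11
\]
for every system with a rational first integral, while $3d/2$ values do occur. For Problem II, Theorem \ref{th:curves} gives $\sum_{t\in\Rem}(\nu_t-1)/\sqrt{\mu_t}\le 6d+5$. Theorem \ref{th:degrees} shows that, with at most seven exceptions, each remarkable level curve has a component of degree at most $2d(d+1)^2$. We record this last statement as a by-product. Degree estimates for integrable foliations also underlie the recent decision procedure of \cite{PP}, and there may be some overlap.

We do not determine the best constant in place of $9/2$, and we do not know whether the weights $1/\sqrt{\mu_t}$ can be removed. Systems without a rational first integral are not treated.

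The proof uses the Hodge index theorem twice. In Section \ref{sec:div} we apply it to the polar curves of $\F$, using Mumford's rational intersection numbers \cite{Mum} and a local inequality in the spirit of Teissier's polar formula \cite{Tei}. This controls remarkable curves of small degree. In Section \ref{sec:line} we apply it after a base change by a generic line, and this controls those of large degree. The second step is an instance of the positivity of the height pairing (cf.\ \cite{Shi}). It was suggested by the inequalities of Moriwaki \cite{Mor} and Zhang \cite{Zha} for reducible fibres.

\section{The projective equation and its polar curves}

In homogeneous coordinates $\F$ is given by
\[
\omega=A_0\,dX_0+A_1\,dX_1+A_2\,dX_2=0,\qquad \sum X_jA_j=0,
\]
where the $A_j$ have degree $d+1$ and no common factor. The tangent bundle of $\F$ is $T_\F=\mathcal O(1-d)$. If $k=1$ then $\Rem$ is empty, so from now on $k\ge2$.

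\begin{proposition}[Darboux; see {\cite[Ch.~2]{Jou}}]
Let $f_i=0$ run through all the remarkable curves. Then, up to a constant factor,
\begin{equation}\label{darb1}
g\,df-f\,dg=\Big(\prod f_i^{\,m_i-1}\Big)\,\omega .
\end{equation}
In particular
\begin{equation}\label{darb2}
\sum (m_i-1)\delta_i=2k-2-d .
\end{equation}
\end{proposition}

\begin{definition}
The Gauss map of $\F$ is the rational map $[A_0:A_1:A_2]$, which sends a regular point to the tangent line of its leaf. The polar curve of a point $O=[o_0:o_1:o_2]$ is $P_O:\ \sum o_jA_j=0$.
\end{definition}

We shall need the following standard facts \cite{BHPV,Mum}.

\begin{proposition}\label{pr:std}
Let $Y$ be a smooth projective surface fibred over a curve with connected fibres, and let $\Phi$ be the class of a fibre.

(i) (Hodge.) The form $\|D\|^2=-D^2$ is positive semidefinite on the real divisor classes $D$ with $D\cdot\Phi=0$.

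(ii) (Zariski.) If $D$ is supported on one fibre and is not a multiple of it, then $\|D\|>0$.

(iii) Let $\V$ be a set of curves contracted by a birational morphism of $Y$. The intersection form is negative definite on their span. If $D$ lies in this span and $D\cdot V\le0$ for all $V\in\V$, then $D\ge0$.
\end{proposition}

By (i), the inequalities of Cauchy--Schwarz and of Bessel hold for $\|\cdot\|$. Divisors supported on different fibres are orthogonal.

\section{Divisors associated to remarkable values}\label{sec:div}

We fix a sequence of point blow-ups $\pi:Y\to\PP_2(\C)$ such that:
\begin{itemize}
\item both $\varphi$ and the Gauss map become morphisms on $Y$;
\item the strict transforms $\tC_i$ of the remarkable curves are smooth and pairwise disjoint;
\item these strict transforms and the exceptional curves together have simple normal crossings.
\end{itemize}
The fibres of $\varphi:Y\to\PP_1(\C)$ are connected, since the generic one is irreducible.

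\begin{notation}
We denote by $H$ the pull-back of a line and by $\Phi$ the class of a fibre. We denote by $\Gamma$ the strict transform of $P_O$ for a generic point $O$, and we put
\[
\tau=(\Gamma\cdot\Phi)/k .
\]
\end{notation}

The curve $\Gamma$ is the pull-back of a generic line by the Gauss morphism. Hence it is smooth, and it meets each exceptional curve transversally, at points lying on no other exceptional curve. We have
\begin{equation}\label{numbers}
H^2=1,\quad H\cdot\Phi=k,\quad H\cdot\Gamma=d+1,\quad \Gamma^2\ge0,\quad \Gamma\cdot\tC_i\le\delta_i(\delta_i-1).
\end{equation}
The last inequality holds because, on the invariant curve $f_i=0$, the Gauss map is given by the partial derivatives of $f_i$. Moreover $\tau>0$, because the generic level curve is not a line.

\begin{notation}
Fix $t\in\Rem$ and let $\V_t$ be the set of exceptional curves contained in the fibre over $t$. For a divisor $D$, let $D^\natural$ be the unique $\Q$-combination of the curves of $\V_t$ such that
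\[
(D+D^\natural)\cdot V=0\qquad\text{for all } V\in\V_t .
\]
A subscript $V$ denotes the coefficient of $V$. For the components $C_i$ of the level curve we put
\[
c_i=\tC_i^{\,\natural},\qquad \wC_i=\tC_i+c_i,\qquad
z_i=\sum_{j\ne i}\wC_i\cdot\wC_j,\qquad b_i=\Gamma\cdot c_i .
\]
Finally we put $\gamma_t=\Gamma^\natural$ and $G_t=\|\gamma_t\|^2=\Gamma\cdot\gamma_t$.
\end{notation}

The operation $\natural$ is linear and depends only on the numbers $D\cdot V$. It satisfies $V^\natural=-V$ for $V\in\V_t$. Applying Proposition \ref{pr:std}(iii) to the part of $D$ outside $\V_t$, we obtain
\begin{equation}\label{pos}
D\ge0\ \text{ and }\ D_V=0\quad\Longrightarrow\quad (D^\natural)_V\ge0 .
\end{equation}
In particular $c_i\ge0$, and $\wC_i\cdot\wC_j=c_j\cdot\tC_i\ge0$ for $i\ne j$. Clearly $H\cdot\wC_i=\delta_i$.

The fibre over $t$ equals $\sum m_i\wC_i$, because both divisors are orthogonal to $\V_t$ and they agree outside $\V_t$. Intersecting this fibre with $\wC_i$ we get
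\begin{equation}\label{self}
m_i\|\wC_i\|^2=\sum_{j\ne i}m_j\,\wC_i\cdot\wC_j\le\mu_t z_i .
\end{equation}

The point of the next lemma is that the multiplicities $m_i$ do not occur in it.

\begin{lemma}\label{lm:local}
For every $t\in\Rem$ we have $z_i\le b_i$ for each $i$, and $\sum_i b_i\le 2G_t$. Consequently
\begin{equation}\label{pairs}
\sum_{i<j}\wC_i\cdot\wC_j\le G_t .
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_t$ and $c=\sum c_i$. We claim that for $V\in\V_t$:
\begin{align}
c_V&\le2\gamma_V &&\text{if $V$ meets $\Gamma$},\label{cl1}\\
(c-c_i)_V&\le\gamma_V &&\text{if $V$ meets $\tC_i$}.\label{cl2}
\end{align}
The lemma follows from these claims. Indeed, \eqref{cl1} gives $\sum b_i=\Gamma\cdot c\le2\,\Gamma\cdot\gamma=2G_t$, and \eqref{cl2} gives
\[
b_i=-\gamma\cdot c_i=\gamma\cdot\tC_i\ge(c-c_i)\cdot\tC_i=z_i .
\]

Exceptional curves lying over different points of the plane are disjoint. So we may work over a small ball $U$ around one blown-up point $p_0$, and consider only the curves of $\V_t$ lying over $p_0$. Choose a second generic point $O'$. Take affine coordinates $(x,y)$ centred at $p_0$ such that the lines $x=\mathrm{const}$ pass through $O'$. The strict transform of the line $x=0$ then avoids the finitely many points where an exceptional curve meets $\Gamma$ or some $\tC_i$.

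Let $E$ be the reduced divisor $\pi^{-1}(p_0)$, and let $M$ be the exceptional part of the divisor of $x$. For a meromorphic function $h$ on $U$, let $\Delta_h$ be the reduced strict transform of its zeros and poles. If the form $\theta_h=dx\wedge dh/h$ is not zero, we define on $\pi^{-1}(U)$ the divisor
\[
\Pi_h=\operatorname{div}(\pi^*\theta_h)-M+E+\Delta_h .
\]
It has three properties.

\smallskip
{\bf a)} \emph{$\Pi_h$ is effective.} We have $\theta_h=x\,(dx/x)\wedge(dh/h)$, and a wedge product of two logarithmic differentials has at most a simple pole along any curve. This settles the exceptional curves. Along any other curve $dx$ is holomorphic, and $dh/h$ has at most a simple pole, which occurs only on $\Delta_h$.

\smallskip
{\bf b)} \emph{Suppose that $\Delta_h$ is smooth and transversal to $V$ at a point which lies on no other exceptional curve and not on the strict transform of $x=0$. Then $\theta_h\neq0$ and $(\Pi_h)_V=0$.} Take coordinates at this point with $V=\{u=0\}$ and $\Delta_h=\{v=0\}$. Up to units, $x=u^e$ and $h=u^\alpha v^\beta$, with $e=M_V\ge1$ and $\beta\ne0$. Therefore
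\[
\pi^*\theta_h=x\,(e\beta+\cdots)\,\frac{du\wedge dv}{uv},
\]
where the dots vanish at the point. This form has order $e-1$ along $V$.

\smallskip
{\bf c)} \emph{The divisor $\xi=(\Pi_h-\Delta_h)^\natural$ does not depend on $h$.} Indeed, the quotient of two forms $\theta_h$ is a meromorphic function, and its divisor has degree zero on each $V$.

\smallskip
We now make three choices of $h$. First let $h$ be an equation of $P_O$. Then $\Pi_h^\natural=\xi+\gamma$, so a), b) and \eqref{pos} give
\begin{equation}\label{h1}
\xi_V+\gamma_V\ge0\qquad\text{if $V$ meets $\Gamma$}.
\end{equation}
Next let $h$ be an equation of $C_i$. In the same way we get
\begin{equation}\label{h2}
\xi_V+(c_i)_V\ge0\qquad\text{if $V$ meets $\tC_i$}.
\end{equation}

Finally normalize $\varphi$ so that $t=0$, and take $h=\varphi$. Curves contained in other fibres are disjoint from $\V_t$ and do not affect $\natural$. Thus $\Delta_h^\natural=c$. Let us list the remaining components of $\Pi_h$.
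\begin{itemize}
\item The form $dx\wedge\omega$ vanishes exactly on $P_{O'}$. By \eqref{darb1}, the non-exceptional part of $\Pi_h$ is therefore the strict transform of $P_{O'}$, apart from curves in other fibres. This strict transform is linearly equivalent to $\Gamma$.
\item An exceptional curve on which $\varphi$ is not constant does not occur. At a generic point of such a curve $\{u=0\}$ we may use $u$ and $\varphi$ as coordinates. If $x$ has order $e$ along the curve, then $dx\wedge d\varphi/\varphi$ has order exactly $e-1$.
\item The part $a$ of $\Pi_h$ supported on $\V_t$ is effective by a). By b), $a_V=0$ if $V$ meets some $\tC_i$.
\end{itemize}
Hence $\Pi_h^\natural=\gamma-a$, that is,
\begin{equation}\label{h3}
\xi=\gamma-a-c .
\end{equation}
Substituting \eqref{h3} in \eqref{h1} and using $a\ge0$, we obtain \eqref{cl1}. Substituting it in \eqref{h2} and using $a_V=0$, we obtain \eqref{cl2}.
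\end{proof}

\begin{lemma}\label{lm:w}
There is a class $w$ with $w\cdot\Phi=0$ such that
\begin{equation}\label{budget}
\|w\|^2+\sum_{t\in\Rem}G_t\le 2\tau(d+1)-\tau^2,
\end{equation}
and such that every remarkable curve $C_i$ with $\delta_i\le\tau$ satisfies
\begin{equation}\label{small}
\tau\le b_i-w\cdot\wC_i .
\end{equation}
\end{lemma}

\begin{proof}
The class $\Gamma-\tau H$ is orthogonal to $\Phi$, and \eqref{numbers} gives $\|\Gamma-\tau H\|^2\le2\tau(d+1)-\tau^2$. Put
\[
w=\Gamma-\tau H+\sum_{t\in\Rem}\gamma_t .
\]
Then $w$ is orthogonal to $\Phi$ and to every $\V_t$. So $\Gamma-\tau H=w-\sum\gamma_t$ is an orthogonal decomposition, which proves \eqref{budget}.

Each $\gamma_t$ is orthogonal to $\wC_i$. Hence, by \eqref{numbers},
\[
w\cdot\wC_i=\Gamma\cdot\tC_i+b_i-\tau\delta_i\le b_i-\tau+(\delta_i-1)(\delta_i-\tau).
\]
The last term is not positive when $1\le\delta_i\le\tau$.
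\end{proof}

\section{An inequality obtained from a generic line}\label{sec:line}

Let $t\in\Rem$ with $\nu_t\ge2$. By a \emph{part} of the fibre over $t$ we mean a divisor $A=\sum_{i\in I}m_i\wC_i$, where $I$ is a non-empty proper subset of $\{1,\dots,\nu_t\}$. By Proposition \ref{pr:std}(ii) we have $\|A\|>0$.

\begin{lemma}\label{lm:line}
(i) For some of the values $t$ with $\nu_t\geq2$, choose a part $A_t$ of the fibre over $t$, and put $a_t=H\cdot A_t$. Then
\[
\sum_t\frac{a_t\,(1-a_t/k)}{\|A_t\|^2}\le d .
\]

(ii) Summing over all components of all level curves with $\nu_t\ge2$, we have
\[
\sum_i\frac{\delta_i\,(1-m_i\delta_i/k)^2}{m_i\|\wC_i\|^2}\le d .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a generic line. It avoids the singular points of $\F$ and the blown-up points, and it is transversal to the remarkable curves. We regard it as a curve on $Y$. The map $\varphi|_\ell$ has degree $k$, and its ramification index at a point $s\in\ell\cap C_i$ is $e_s=m_i$.

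The fibre product $Y\times_{\PP_1}\ell$ is irreducible, since the generic level curve is. Let $Z$ be the minimal resolution of its normalization. It has a fibration $Z\to\ell$ with connected fibres $Z_s$, and a morphism $\psi:Z\to Y$ of degree $k$. The diagonal $s\mapsto(s,s)$ lifts to a section $\Sigma\subset Z$.

\smallskip
{\bf 1)} \emph{We have $\Sigma^2=1-d$.} Near a point $s_0\in\ell$ choose coordinates $(u,v)$ on $Y$ in which the leaves are $v=\mathrm{const}$ and $\varphi$ is given by $v^m$, for some $m\ge1$. Let $(u(s),v(s))$ be a parametrization of $\ell$. The fibre product has the local equation $v^m=v(s)^m$, and the diagonal lies on its smooth branch $v=v(s)$.

Thus $(u,s)$ are coordinates on $Z$ near $\Sigma$. In these coordinates $\psi$ sends the vertical field $\partial/\partial u$ to a generator of $T_\F$. The normal bundle of a section is the vertical tangent bundle along it. So the normal bundle of $\Sigma$ is isomorphic to $T_\F|_\ell$, which has degree $1-d$.

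\smallskip
{\bf 2)} The class $\eta=k\Sigma-\psi^*H$ has degree zero on the fibres $Z_s$. Since $\Sigma\cdot\psi^*H=1$ and $(\psi^*H)^2=k$, we get
\begin{equation}\label{eta}
\|\eta\|^2=k^2(d-1)+k\le k^2d .
\end{equation}

\smallskip
{\bf 3)} Let $A=\sum_{i\in I}m_i\wC_i$ be a part of the fibre over $t$, let $a=H\cdot A$, and let $s\in\ell$ satisfy $\varphi(s)=t$. Denote by $e_sA^{(s)}$ the portion of $\psi^*A$ supported on $Z_s$. Over a small disc around $s$ the map $\psi$ has degree $e_s$, so $\psi_*A^{(s)}=A$. The projection formula now gives
\[
\|A^{(s)}\|^2=\|A\|^2/e_s,\qquad \psi^*H\cdot A^{(s)}=a .
\]
Moreover $\Sigma\cdot A^{(s)}$ equals $1$ if $s$ lies on some $C_i$ with $i\in I$, and equals $0$ otherwise. Therefore
\begin{equation}\label{term}
\frac{(\eta\cdot A^{(s)})^2}{\|A^{(s)}\|^2}=
\begin{cases}
e_s(k-a)^2/\|A\|^2&\text{if } s\in\bigcup_{i\in I}C_i,\\[1mm]
e_s\,a^2/\|A\|^2&\text{otherwise.}
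\end{cases}
\end{equation}

\smallskip
{\bf 4)} If we choose one part $A$ for each point $s$, Bessel's inequality and \eqref{eta} show that the sum of the quantities \eqref{term} is at most $k^2d$.

For (i), use $A_t$ at all the points $s$ over $t$. The indices $e_s$ add up to $a_t$ in the first case of \eqref{term}, and to $k-a_t$ in the second. So the value $t$ contributes $k\,a_t(k-a_t)/\|A_t\|^2$.

For (ii), use $A=m_i\wC_i$ at each of the $\delta_i$ points of $\ell\cap C_i$. Each of them contributes $(k-m_i\delta_i)^2/(m_i\|\wC_i\|^2)$.

In both cases it remains to divide by $k^2$.
\end{proof}

\section{The number of remarkable values}

\begin{theorem}\label{th:main}
(i) Let \eqref{sys} be a system with a rational first integral, and let $d$ be the degree of its foliation. Then
\[
\#\Rem\le\tfrac92\,d+11 .
\]

(ii) For each $n\ge2$ there is such a system with $d\le2n$ and $\#\Rem\ge3n$.

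(iii) For each $d\ge2$ there are such systems with $\#\Rem=d+1$ and with $k$ arbitrarily large.
\end{theorem}

\noindent{\it Proof of Theorem \ref{th:main}.} For (i) we set aside at most seven values and select one component in each remaining remarkable level curve. We then count separately the selected curves of degree at most $\tau$ and those of degree greater than $\tau$.

\subsection{The choice of a component}

Call $t\in\Rem$ \emph{heavy} if $\sum_{m_i\ge2}m_i\delta_i>k/2$, the sum being taken over the multiple components of its level curve. For $m_i\ge2$ we have $m_i\le2(m_i-1)$. So by \eqref{darb2} these sums, added over all $t$, give less than $4k$. Hence there are at most seven heavy values.

Let $T$ be the set of remarkable values which are not heavy. A multiple of an irreducible curve is heavy, so $\nu_t\ge2$ for $t\in T$. For each $t\in T$ we choose a component $C_t$, of degree $\delta_t$, and a part $A_t=\sum_{i\in I}m_i\wC_i$, as follows.
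\begin{itemize}
\item If the level curve is reduced, $C_t$ is a component of least degree, and $A_t=\wC_t$.
\item Otherwise $C_t$ is a component of multiplicity $\mu_t$, and $I$ consists of all the multiple components.
\end{itemize}
In both cases $C_t$ has multiplicity $\mu_t$, the components outside $I$ have multiplicity one, and
\[
\mu_t\delta_t\le a_t\le k/2 .
\]
By \eqref{pairs},
\[
0<\|A_t\|^2=A_t\cdot(\Phi-A_t)=\sum_{i\in I,\ j\notin I}m_i\,\wC_i\cdot\wC_j\le\mu_tG_t .
\]
The factor $\mu_t$ therefore cancels in Lemma \ref{lm:line}(i), and we obtain
\begin{equation}\label{large}
\sum_{t\in T}\frac{\delta_t}{G_t}\le2d .
\end{equation}
Since $C_t$ has the largest multiplicity in its level curve, \eqref{self} and Lemma \ref{lm:local} also give
\begin{equation}\label{chosen}
\|\wC_t\|^2\le G_t,\qquad b_t\le2G_t,
\end{equation}
where $b_t$ is the number $b_i$ attached to $C_t$.

\subsection{The values with $\delta_t\le\tau$}

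Let $T'$ be the set of these values. Put $G'=\sum_{t\in T'}G_t$ and $D=\sum_{t\in T'}\wC_t$. The summands of $D$ lie in different fibres, so $\|D\|^2\le G'$ by \eqref{chosen}. Adding the inequalities \eqref{small} and using Cauchy--Schwarz, we get
\begin{equation}\label{r1}
\tau\cdot\#T'\le2G'+\|w\|\sqrt{G'}\le\tfrac{17}{8}\,G'+2\|w\|^2 .
\end{equation}

\subsection{The values with $\delta_t>\tau$}

Let $T''$ be the set of these values, and put $G''=\sum_{t\in T''}G_t$. For $t\in T''$ the inequality of the arithmetic and geometric means gives
\[
1\le\frac{17}{8}\,\frac{G_t}{\tau}+\frac{2}{17}\,\frac{\tau}{G_t}
\le\frac{17}{8}\,\frac{G_t}{\tau}+\frac{2}{17}\,\frac{\delta_t}{G_t}.
\]
Adding these inequalities and using \eqref{large}, we get
\begin{equation}\label{r2}
\#T''\le\frac{17}{8}\,\frac{G''}{\tau}+\frac{4d}{17}.
\end{equation}
From \eqref{r1}, \eqref{r2} and \eqref{budget} we conclude that
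\[
\#T\le\frac{17}{8}\cdot\frac{\|w\|^2+G'+G''}{\tau}+\frac{4d}{17}
\le\frac{17}{4}(d+1)+\frac{4d}{17}\le\frac92\,d+\frac{17}{4}.
\]
Thus $\#\Rem-\frac92d\le11+\frac14$. The left-hand side lies in $\frac12\mathbb Z$, so (i) is proved.

\subsection{Systems with many remarkable values}

Statement (ii) follows from \eqref{darb2} and Ruppert's pencils of degree $k$ with $3(k-1)$ reducible members \cite{Rup}. We give a construction which relates it to Proposition \ref{pr:lines}.

The system $\dot x=x^n-x$, $\dot y=y^n-y$ has $3n$ invariant lines, counting the line at infinity. For $n=2$ it is equivalent to the system (VI.1) of \cite{SV}. Its generic leaf is not a line, so its Gauss map is dominant. By Bertini's theorem its generic polar curve, of degree $n+1$, is reduced and irreducible. On the other hand, if $O$ lies on an invariant line, then this line is a component of $P_O$.

Let $O$ run along a generic line. The curves $P_O$ form a pencil with irreducible generic member and with at least $3n$ reducible members. By \eqref{darb2}, the foliation defined by this pencil has degree at most $2n$. This proves (ii).

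For (iii), let $r(x)=(x-1)(x-2)\cdots(x-d+1)$, let $N\ge1$, and put
\[
\varphi=x^N\big(1+y\,r(x)\big).
\]
This is a first integral of the system
\[
\dot x=-x\,r(x),\qquad \dot y=N+y\big(Nr(x)+x\,r'(x)\big),
\]
whose foliation has degree $d$. The polynomial $\varphi-t$ has degree one in $y$. So it is reducible exactly when $x^N-t$ and $x^Nr(x)$ have a common root. Hence $\varphi$ is minimal, $k=N+d$, and
\[
\Rem=\{0,\ 1^N,\ 2^N,\ \dots,\ (d-1)^N,\ \infty\}.
\]
This completes the proof of Theorem \ref{th:main}. \qed

\begin{remark}
The bound in (i) also holds for a codimension one foliation of degree $d$ on $\PP_n(\C)$, $n\ge3$, with a rational first integral. Restriction to a generic plane preserves $d$, the irreducibility of the generic level set, and the remarkable values.
\end{remark}

\section{The number and the degrees of remarkable curves}

\begin{theorem}\label{th:curves}
Under the hypothesis of Theorem \ref{th:main}(i) we have
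\[
\sum_{t\in\Rem}\frac{\nu_t-1}{\sqrt{\mu_t}}\le 6d+5 .
\]
\end{theorem}

\begin{proof}
In each remarkable level curve discard one component for which $m_i\delta_i$ is largest. We must count the remaining components, giving the weight $\mu_t^{-1/2}$ to each one which lies over $t$. They all satisfy $m_i\delta_i\le k/2$. By \eqref{self} they have $z_i>0$, and Lemma \ref{lm:line}(ii) gives
\begin{equation}\label{large2}
\sum_i\frac{\delta_i}{\mu_tz_i}\le4d .
\end{equation}

{\bf 1)} Consider the remaining components with $\delta_i\le\tau$. Let $S'$ be the sum of their weights, let $b'$ be the sum of their numbers $b_i$, and put $D=\sum\mu_t^{-1/2}\wC_i$. Distinct $\wC_i$ meet non-negatively, so \eqref{self} and Lemma \ref{lm:local} give
\[
\|D\|^2\le\sum\|\wC_i\|^2/\mu_t\le\sum z_i\le b' .
\]
The weights are at most one. Adding the inequalities \eqref{small} with these weights, we get
\[
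\tau S'\le b'+\|w\|\sqrt{b'}\le\tfrac98\,b'+2\|w\|^2 .
\]

{\bf 2)} Define $S''$ and $b''$ in the same way for the remaining components with $\delta_i>\tau$. Each of them satisfies
\[
\frac1{\sqrt{\mu_t}}\le\frac98\,\frac{z_i}{\tau}+\frac29\,\frac{\delta_i}{\mu_tz_i}.
\]
By \eqref{large2} and $z_i\le b_i$, we obtain $S''\le\frac98\,b''/\tau+\frac89\,d$.

\smallskip
Lemma \ref{lm:local} gives $b'+b''\le2\sum G_t$. Hence, by \eqref{budget},
\[
S'+S''\le\frac94\cdot\frac{\|w\|^2+\sum G_t}{\tau}+\frac{8d}{9}\le\frac92(d+1)+\frac{8d}{9}\le6d+5 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:degrees}
Under the same hypothesis, for all $t\in\Rem$ with at most seven exceptions one can choose a component of the level curve, of degree $\delta_t$, in such a way that
\[
\sum_t\sqrt{\delta_t}\le(d+1)\sqrt{2d}.
\]
In particular $\delta_t\le2d(d+1)^2$ for each of these values.
\end{theorem}

\begin{proof}
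Take the curves $C_t$, $t\in T$, chosen in the proof of Theorem \ref{th:main}. By \eqref{budget} we have $\sum G_t\le2\tau(d+1)-\tau^2\le(d+1)^2$. Together with \eqref{large} and the Cauchy--Schwarz inequality, this gives
\[
\Big(\sum_{t\in T}\sqrt{\delta_t}\Big)^2\le\sum_{t\in T}\frac{\delta_t}{G_t}\cdot\sum_{t\in T}G_t\le2d(d+1)^2 .\qedhere
\]
\end{proof}

\end{document}
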